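\documentclass[intlimits]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{\,d}}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recurrence criteria for critical random difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A_n,B_n)$ be independent copies of a pair $(A,B)$ with $A>0$ and $B\ge0$. We characterize recurrence of the chain
\[
X_n=A_nX_{n-1}+B_n
\]
in the critical case $\E\log A=0$. If $\E A^{-\delta}+\E|\log A|^4<\infty$ for some $\delta>0$, the chain is recurrent if and only if
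\[
\int^\infty\frac{\dd z}{\fii'(z)}=\infty,\qquad\text{where}\quad \fii''=\theta^2\fii,\quad \fii,\fii'>0,
\]
and $\theta(z)$ is the largest root of $\E[A^{-\theta};B\le e^z]=1$. Nothing is assumed about the tail of $B$ or its dependence on $A$. If $\log A$ only has a finite variance $\sigma^2$, the transition is shown to occur at $\PP(\log B>z)\sim\sigma^2z^{-2}$. A necessary and sufficient condition is also obtained when $\log A$ has tails of stable type.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the setting. The problem and the results are described after that.

Throughout, $(A_n,B_n)_{n\ge1}$ are independent copies of a random pair $(A,B)$ with values in $(0,\infty)\times[0,\infty)$. To exclude trivial cases, we assume $\PP(A<1)>0$ and $\PP(B>0)>0$. Given $X_0\ge0$, \emph{the random difference equation} is the Markov chain
\[
X_n:=A_nX_{n-1}+B_n,\qquad n\ge1.
\]
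It is called \emph{recurrent} if $\liminf X_n<\infty$ a.s., and \emph{transient} if $X_n\to\infty$ a.s. Exactly one of these holds, regardless of $X_0$ (Proposition \ref{dich}). We put
\[
\xi:=-\log A,\qquad \eta:=\log B\in[-\infty,\infty),\qquad G(z):=\PP(\eta>z),\qquad \sigma^2:=\E\xi^2.
\]
The symbol $\E[Z;S]$ denotes the integral of $Z$ over an event $S$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the law of $(A,B)$ and on objects fixed beforehand, but not on the running variables. If $a\lesssim b\lesssim a$, we write $a\approx b$.\\

The problem of deciding from the law of $(A,B)$ whether the chain is recurrent goes back to Kellerer \cite{Ke}; see \cite{BDM} for general background. Positive recurrence was characterized by Goldie and Maller \cite{GM}. In the contractive case, where $A_1\cdots A_n\to0$, null recurrence was separated from transience under additional hypotheses by Alsmeyer, Buraczewski and Iksanov \cite{ABI} and by Zerner \cite{Z}.

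In \emph{the critical case} the random walk $\log(A_1\cdots A_n)$ oscillates. Babillot, Bougerol and Elie \cite{BBE} proved recurrence when $\E\xi=0$ and both $|\xi|$ and $\eta^+$ have a moment of order $2+\eps$; see also \cite{Br}. The work closest to the present one is that of Alsmeyer and Iksanov \cite{AI}, who gave tail conditions sufficient for null recurrence and others sufficient for transience. As far as we know, no necessary and sufficient condition has been available in the critical case, even for lognormal $A$ independent of $B$.

This paper provides such conditions.
\begin{itemize}
\item If $\E\xi=0$, $\E\xi^4<\infty$ and $\E A^{-\delta}<\infty$ for some $\delta>0$, Theorem \ref{main}(i) decides recurrence for every $B$ and every dependence between $A$ and $B$. The criterion involves the joint law. This is unavoidable, since the two marginal laws do not determine the answer (Proposition \ref{coupling}).
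\item If only $\E\xi=0$ and $\sigma^2<\infty$, the threshold for $z^2G(z)$ is exactly $\sigma^2$ (Theorem \ref{threshold}). Under the moment assumption on $A$ used in \cite{BBE}, the boundary case $z^2G(z)\to\sigma^2$ is decided completely (Corollary \ref{limit}).
\item If $\xi$ has tails of stable type in the sense of \eqref{heavyass}, the chain is transient if and only if $\E[1/G(\xi)]<\infty$ (Theorem \ref{heavy}). Again, $G$ is arbitrary.
\end{itemize}
These results do not exhaust all laws of $A$. For instance, no criterion is claimed when $\xi$ has finite variance and a polynomial right tail while $z^2G(z)$ oscillates between $0$ and $\infty$.

The proofs use the Laplace transform to turn recurrence into infinite mean lifetime of a killed random walk. That walk is studied by the Lyapunov function method of Lamperti \cite{La,MPW}. State-dependent Cram\'er roots have been used for asymptotically homogeneous chains, for example in \cite{DKW}. The difficulty here is that $G$ is merely monotone, so pointwise asymptotic expansions are not available. Instead, we split the half-line into blocks and show that the errors on the blocks are summable. Any summable sequence of errors can then be absorbed by a superposition of truncations of a single function.

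Section 2 contains the reduction to the killed walk. The discretization argument is carried out in Section 3. Sections 4 and 5 treat the cases of finite and infinite variance, respectively.

\section{Preliminaries}

Let $\zeta$ be independent of $(A,B)$ and such that $e^\zeta$ is standard exponential. Then $\PP(\zeta<-t)\le e^{-t}$ and $\E e^{|\zeta|/2}<\infty$. For $z\in\R$ and measurable $f\ge0$ define
\[
S_z:=\{\eta\le z+\zeta\},\qquad Tf(z):=\E[f(z+\xi);S_z],\qquad q(z):=\PP(S_z^c)=\E G(z+\zeta).
\]
The function $q$ is positive and nonincreasing. If $f$ is nondecreasing, so is $Tf$. Since $\PP(S_z\mid A,B)=\exp(-e^{-z}B)$, induction gives $T^n1(z)=\E\exp(-e^{-z}X_n)$ when $X_0=0$. Put
\[
L:=\sum_{n\ge0}T^n1 .
\]

The following dichotomy is essentially known \cite{Ke,ABI}, and the two tests after it are of a standard kind \cite{MPW}. The short proofs are included.

\begin{prop}\label{dich}
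Either the chain is recurrent for every $X_0\ge0$ and $L\equiv\infty$, or it is transient for every $X_0\ge0$ and $L$ is finite everywhere.
\end{prop}

\begin{proof}
Let $X^{(m)}_n$ be the chain started from $0$ at time $m$, so that $X_n=X_n^{(m)}+X_mA_{m+1}\cdots A_n$. If $k>m$ and $B_k>0$, then $X^{(m)}_n\ge B_kA_{k+1}\cdots A_n$ for $n\ge k$. Hence $X_n^{(m)}\le X_n\le CX_n^{(m)}$ for large $n$, with a finite random $C$. Up to null sets, $\{X_n\to\infty\}$ is therefore a tail event which does not depend on $X_0$.

Take $X_0=0$ and put $U(r):=\sum_{n\ge0}\PP(X_n\le r)$. Suppose that $U(r)=\infty$ for some $r$. Then $L\equiv\infty$. Since $X_n\ge X_n^{(m)}$, we have
\[
\PP(X_m\le r,\ X_n\le r)\le\PP(X_m\le r)\,\PP(X_{n-m}\le r),\qquad m\le n.
\]
Thus the number $N_n$ of visits to $[0,r]$ up to time $n$ satisfies $\E N_n^2\le2(\E N_n)^2$. By the Paley--Zygmund inequality, there are infinitely many visits with positive probability. The zero-one law gives recurrence.

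If $U$ is finite everywhere, the Borel--Cantelli lemma gives transience. Choose $a<1$ and $b$ with $p:=\PP(A\le a,\,B\le b)>0$. Then $pU(r)\le U(ar+b)$, so $U$ grows at most polynomially. Hence $L(z)=\int_{[0,\infty)}\exp(-e^{-z}r)\dd U(r)<\infty$.
\end{proof}

\begin{prop}\label{tests}
Let $f,V,W:\R\to[0,\infty)$ be nondecreasing, let $z_1\in\R$ and let $c,C>0$.

{\rm(i)} If $Tf\le f-c$ on $[z_1,\infty)$, then the chain is transient.

{\rm(ii)} Suppose that $TV\le V+C$ and $TW\ge W$ on $[z_1,\infty)$, that $W$ is unbounded, and that $W(z)=o(V(z))$ as $z\to\infty$. Then the chain is recurrent.
\end{prop}

\begin{proof}
(i) Put $g:=f+M$, where $Mq(z_1)\ge f(z_1)+c$. For $z<z_1$ we have $Tg(z)\le f(z_1)+M-Mq(z_1)\le g(z)-c$. Hence $Tg\le g-c$ on $\R$, and iteration yields $cL\le g$.

(ii) As $TV$ is nondecreasing, we may enlarge $C$ so that $TV\le V+C$ on $\R$. The function $W_1:=(W-W(z_1))^+$ satisfies $TW_1\ge W_1$ on $\R$. For every $\eps>0$ there is $C_\eps$ with $W_1\le\eps V+C_\eps$. Therefore
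\[
W_1\le T^nW_1\le\eps(V+CL)+C_\eps T^n1 .
\]
If $L$ were finite, letting $n\to\infty$ and then $\eps\to0$ would give $W_1\equiv0$, a contradiction.
\end{proof}

\section{Discretization of the harmonicity defect}

\begin{df}
A \emph{profile} is a nonnegative nonincreasing function $\theta$, defined on a half-line $[z_0,\infty)$ and tending to $0$. Let $\fii\in C^1$, with $\fii'$ locally absolutely continuous, satisfy
\[
\fii''=\theta^2\fii\ \text{ a.e.},\qquad \fii(z_0)>0,\qquad\fii'(z_0)>0 .
\]
We define
\[
I(\theta):=\int_{z_0}^\infty\frac{\dd z}{\fii'(z)}.
\]
\end{df}

\begin{rem}\label{comp}
Picard iteration shows that $\fii$ and $\fii'$ increase with the nonnegative coefficient $\theta^2$ and with the initial data. Solutions may also be multiplied by constants. Hence finiteness of $I(\theta)$ depends neither on $z_0$ nor on the initial data, and it is preserved when $\theta$ is increased.
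\end{rem}

We use this freedom to normalize. Fix $\kappa\in(0,\frac14]$ and take $z_0>0$ so large that $\theta\le\kappa/2$ on $[z_0,\infty)$. Put $\theta:=\kappa$ on $(-\infty,z_0)$, and let $\fii$ be the solution on $\R$ equal to $e^{\kappa z}$ for $z\le z_0$. It is positive, increasing, convex and unbounded. For $k\in\mathbb Z$ and $t\in\R$ define
\[
\lambda:=\fii'/\fii,\qquad \omega:=\theta+\lambda,\qquad D_k(t):=\omega(k-|t|)-\omega(k+1+|t|).
\]

\begin{lem}\label{ode}
The function $\lambda$ is nonincreasing, $\theta\le\lambda\le\kappa$, and $\lambda(z)\gtrsim1/z$ for $z\ge1$. For all $z,t\in\R$ and $j\in\mathbb Z$,
\begin{gather}
\fii(z+t)\le e^{\kappa t^+}\fii(z),\qquad \fii'(z+t)\le e^{\kappa t^+}\fii'(z),\qquad \lambda(z+t)\le e^{\kappa|t|}\lambda(z),\label{shift}\\
\sum_{k\ge j}D_k(t)\le(2|t|+2)\,\omega(j-|t|)\le|t|+1.\label{tele}
\end{gather}
Moreover, there is a summable sequence $(a_k)$ such that
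\begin{equation}\label{smooth}
\E|\theta^2(z+\zeta)-\theta^2(z)|\le a_k\lambda(z),\qquad z\in[k,k+1).
\end{equation}
\end{lem}

\begin{proof}
We have $\lambda>0$ and $\lambda'=\theta^2-\lambda^2$ a.e. Suppose that $\lambda(z)<\theta(z)$. Since $\lambda=\kappa$ on $(-\infty,z_0]$, there is a last point $y<z$ with $\lambda(y)=\theta(z)$. On $(y,z)$ we have $\lambda<\theta$, so $\lambda$ increases there, which is absurd. Thus $\lambda\ge\theta$ and $-\lambda^2\le\lambda'\le0$.

It follows that $\lambda\le\kappa$, $(1/\lambda)'\le1$, $|\lambda'|\le\kappa\lambda$ and $0\le\fii''\le\kappa\fii'$. This proves the first assertions and \eqref{shift}.

With $n:=\lceil2|t|+1\rceil$ we have $D_k(t)\le\omega(k-|t|)-\omega(k-|t|+n)$, and \eqref{tele} follows by telescoping. Finally, \eqref{smooth} holds with $a_k:=2\E[e^{\kappa|\zeta|}D_k(\zeta)]$, which is summable by \eqref{tele}.
\end{proof}

The failure of the identity $T\fii=\fii$ on the $k$-th block is measured by
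\[
e_k:=\sup_{k\le z<k+1}\frac{|T\fii(z)-\fii(z)|}{\fii'(z)},\qquad k\ge1.
\]

\begin{lem}\label{corr}
Suppose that $\sum e_k<\infty$, and let $(d_k)_{k\ge1}$ be nonnegative and summable. Then there is a function $f$ with $0\le f\le\fii/2$ such that $f$ and $\fii-f$ are nondecreasing and
\[
Tf\le f-d_k\fii'\quad\text{on }[k,k+1)
\]
for all large $k$.
\end{lem}

\begin{proof}
Choose $a\in(0,1]$ and $b$ with $p:=\PP(\xi\ge2a,\ \eta-\zeta\le b)>0$. Put $f_y:=\min\{\fii,\fii(y)\}$ and let $z\in[k,k+1)$, $z\ge b$. If $y\le z$, then $Tf_y(z)\le\fii(y)=f_y(z)$. If $y>z$, then
\[
Tf_y(z)-f_y(z)=T\fii(z)-\fii(z)-T\big[(\fii-\fii(y))^+\big](z).
\]
For $y\in(z,z+a)$, the subtracted term is at least $p(\fii(z+2a)-\fii(z+a))\ge pa\fii'(z)$. Thus, for every $y$,
\begin{equation}\label{trunc}
Tf_y(z)-f_y(z)\le\big(e_k-pa\chi_{(z,z+a)}(y)\big)\fii'(z).
\end{equation}
Define
\[
m:=\sum_{k\ge k_0}\frac{d_k+e_k}{pa^2}\,\chi_{[k,k+2]},\qquad f:=\int_\R f_y\,m(y)\dd y,
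\]
where $k_0$ is so large that $\int m\le\frac12$. For $k\ge k_0$, integration of \eqref{trunc} against $m$ gives the required inequality. The other properties hold because $0\le f_y\le\fii$ and both $f_y$ and $\fii-f_y$ are nondecreasing.
\end{proof}

\begin{thm}\label{core}
Let $\E\xi=0$ and $\sigma^2<\infty$. Let $\theta$ be a normalized profile such that $G\lesssim\theta^2$ on $\R$, $\sum e_k<\infty$, and
\begin{equation}\label{mom}
\E\fii(2\xi)<\infty,\qquad \limsup_{z\to\infty}\E\Big[\xi^2\,\frac{\fii(z+\xi)}{\fii(z)};\,0<\xi\le z\Big]<\infty .
\end{equation}
Then the chain is recurrent if and only if $I(\theta)=\infty$.
\end{thm}

\begin{proof}
Note first that the assumption $G\lesssim\theta^2$ and Lemma \ref{ode} alone give
\begin{equation}\label{qlam}
q(z)\lesssim\E\lambda^2(z+\zeta)\lesssim\lambda^2(z).
\end{equation}

\emph{Necessity.} If $I(\theta)<\infty$, then $d_k:=1/\fii'(k)$ is summable. Lemma \ref{corr} yields $f$ with $Tf\le f-1$ near $+\infty$. By Proposition \ref{tests}(i), the chain is transient.

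\emph{Sufficiency.} Let $I(\theta)=\infty$. Take $f$ from Lemma \ref{corr} with $d_k=e_k$ and put $W:=\fii-f$. Then $W$ is nondecreasing, $\fii/2\le W\le\fii$, and $TW\ge W$ near $+\infty$.

To construct $V$, choose $0=y_0<y_1<\cdots\to\infty$ subject to two requirements. First, the numbers $I_j:=\int_{y_j}^{y_{j+1}}\dd z/\fii'(z)$ satisfy $1\le I_0\le I_1\le\cdots$. Second,
\[
\sum_{k:\,k+1>y_j}e_k+\E[\fii(2\xi);\,2\xi>y_j]\le2^{-j},\qquad j\ge1 .
\]
Let $H$ be the continuous function that vanishes on $(-\infty,0]$ and has right derivative $H'=1/(I_j\fii')$ on $[y_j,y_{j+1})$. Then $H$ is concave on $[0,\infty)$, $0\le H'\le1/\fii'$ and $H(y_j)=j$. Since $H\le\sum_{j\ge0}\chi_{(y_j,\infty)}$, we have
\begin{equation}\label{slow}
\sum_k e_kH(k+1)<\infty,\qquad \E[\fii(2\xi)H(2\xi)]<\infty .
\end{equation}

Let $z\in[k,k+1)$ be large. Then
\begin{equation}\label{prod}
T(\fii H)(z)-\fii(z)H(z)\le e_kH(k+1)\fii'(z)+\E\big[\fii(z+\xi)\big(H(z+\xi)-H(z)\big);S_z\big].
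\end{equation}
We claim that the last expectation is bounded above. The event $\{\xi<-z\}$ contributes a nonpositive amount, and $\{\xi>z\}$ contributes at most $\E[\fii(2\xi)H(2\xi)]$. By concavity, the remaining event $S:=S_z\cap\{|\xi|\le z\}$ contributes at most
\[
H'(z)\Big(\fii(z)\,\E[\xi;S]+\E\big[\xi\big(\fii(z+\xi)-\fii(z)\big);S\big]\Big).
\]
Because $\E\xi=0$, we get $|\E[\xi;S]|\le\sigma\sqrt{q(z)}+\sigma^2/z\lesssim\lambda(z)$ from \eqref{qlam}. Convexity of $\fii$ and monotonicity of $\lambda$ give
\[
\xi\big(\fii(z+\xi)-\fii(z)\big)\le\xi^2\fii'(z)\max\{1,\fii(z+\xi)/\fii(z)\}.
\]
By \eqref{mom}, the contribution of $S$ is thus $\lesssim H'(z)\fii'(z)\le1$. This proves the claim.

By \eqref{slow}, Lemma \ref{corr} applies to $d_k=e_kH(k+1)$. Let $\tilde f$ be the resulting function and put $V:=\fii H+\tilde f$. By \eqref{prod}, $TV\le V+C$ near $+\infty$. Moreover, $V/W\ge H\to\infty$. Proposition \ref{tests}(ii) now gives recurrence.
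\end{proof}

\section{The case of finite variance}

In this section it is always assumed that $\E\xi=0$ and $\sigma^2<\infty$. Note that $\sigma>0$, since $\PP(A<1)>0$.

\begin{thm}\label{main}
{\rm(i)} Let $\E A^{-\delta}<\infty$ for some $\delta>0$ and let $\E|\log A|^4<\infty$. For large $z$ put
\[
\theta(z):=\sup\big\{s\ge0;\ \E[A^{-s};B\le e^z]\le1\big\}.
\]
Then $\theta$ is a profile, and the chain is recurrent if and only if $I(\theta)=\infty$.

{\rm(ii)} Let $\gamma>2$, let $\E|\log A|^\gamma<\infty$, and let $z^2G(z)\le\frac12\gamma(\gamma-1)\sigma^2$ for large $z$. Put
\[
\theta(z):=\sqrt{2G(z)}/\sigma .
\]
Then the chain is recurrent if and only if $I(\theta)=\infty$.
\end{thm}

\begin{proof}
We verify the assumptions of Theorem \ref{core}. Once $\E\fii(2\xi)<\infty$ is known, every $e_k$ is finite, because $\fii(z+\xi)\le\fii(2z)+\fii(2\xi)$. Hence only large $k$ need to be considered.

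(i) \emph{Step 1.} Let $\kappa:=\min\{\delta,1\}/4$ and $F(x,s):=\E[e^{s\xi};\eta\le x]$. The function $F$ is nondecreasing in $x$, convex in $s$, and continuous in $s\in[0,\kappa]$. Moreover, $F(x,0)\le1$, and $F(x,s)\to\E e^{s\xi}>1$ as $x\to\infty$ for each $s>0$. Hence $\theta$ is a profile. After normalization we have
\[
F(x,\theta(x))=1,\qquad x\ge z_0 .
\]
Since $|\E[\xi;\eta\le x]|=|\E[\xi;\eta>x]|\le\sigma\sqrt{G(x)}$, Taylor's formula gives
\[
1=F(x,\theta(x))\le1-G(x)+\sigma\theta(x)\sqrt{G(x)}+C\theta^2(x).
\]
Thus $G\lesssim\theta^2$ on $[z_0,\infty)$, and therefore on $\R$. In particular, \eqref{qlam} holds. Condition \eqref{mom} follows from \eqref{shift}.

For $x\ge z_0$ and $0\le s\le\kappa$ we also obtain $|\partial_sF(x,s)|\lesssim\theta(x)+s$. Consequently,
\[
|F(x,\theta(z))-1|\lesssim|\theta^2(x)-\theta^2(z)|,\qquad x,z\ge z_0.
\]
This remains true for $x<z_0$, where the left-hand side is bounded and the right-hand side is at least $3\kappa^2/4$. Substituting $x=z+\zeta$ and using \eqref{smooth}, we get
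\begin{equation}\label{root}
\big|\E[e^{\theta(z)\xi};S_z]-1\big|\lesssim a_k\lambda(z),\qquad z\in[k,k+1),\ z\ge z_0 .
\end{equation}

\emph{Step 2.} Fix such a $z$. When written without an argument, $\theta$ and $\lambda$ now mean $\theta(z)$ and $\lambda(z)$. Put
\[
d(t):=\frac{\fii(z+t)}{\fii(z)}-e^{\theta t}=\exp\Big(\int_0^t\lambda(z+s)\dd s\Big)-e^{\theta t}.
\]
Then $d(0)=0$, $d'(0)=\lambda-\theta$ and
\[
d''(t)=\theta^2d(t)+\big(\theta^2(z+t)-\theta^2\big)\frac{\fii(z+t)}{\fii(z)} .
\]
For $t$ between $0$ and $y$, the mean value theorem and \eqref{shift} yield
\begin{align*}
|d(t)|&\le e^{\kappa y^+}|y|\,\big(\lambda-\theta+D_k(y)\big),\\
|\theta^2(z+t)-\theta^2|\,\frac{\fii(z+t)}{\fii(z)}&\le D_k(y)\,\frac{\fii'(z+t)+\lambda\fii(z+t)}{\fii(z)}\le2\lambda e^{\kappa y^+}D_k(y).
\end{align*}
Integrating twice, we find
\[
|d(y)-(\lambda-\theta)y|\lesssim e^{\kappa y^+}(1+|y|)^3\big(\lambda^2(\lambda-\theta)+\lambda D_k(y)\big).
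\]
By the H\"older inequality and \eqref{qlam}, $|\E[\xi;S_z]|=|\E[\xi;S_z^c]|\lesssim q(z)^{3/4}\lesssim\lambda^{3/2}$. Since $T\fii(z)/\fii(z)=\E[e^{\theta\xi}+d(\xi);S_z]$, these estimates and \eqref{root} give
\begin{equation}\label{defect}
\frac{|T\fii(z)-\fii(z)|}{\fii'(z)}\lesssim a_k+\E\big[e^{\kappa\xi^+}(1+|\xi|)^3D_k(\xi)\big]+\lambda^{1/2}(\lambda-\theta).
\end{equation}

\emph{Step 3.} The first term on the right of \eqref{defect} is summable in $k$. So is the second, by \eqref{tele} and the moment assumptions. For a.e.\ $x\in[k-1,k]$ we have $\lambda(x)-\theta(x)\le-\lambda'(x)/\lambda(x)$, and hence
\[
\lambda^{1/2}(\lambda-\theta)\le\lambda^{1/2}(x)\big(\lambda(x)-\theta(x)+D_k(1)\big)\le-\lambda'(x)\lambda^{-1/2}(x)+D_k(1).
\]
Integration in $x$ bounds the third term by $2\lambda^{1/2}(k-1)-2\lambda^{1/2}(k)+D_k(1)$, which is summable as well. Thus $\sum e_k<\infty$, and (i) is proved.

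(ii) Normalize with $\kappa=\frac14$, taking $z_0$ so large that $\theta^2(z)\le\gamma(\gamma-1)z^{-2}$ for $z\ge z_0$. Clearly $G\lesssim\theta^2$. With $\psi(z):=(z-z_0)^\gamma$, the Wronskian $\psi'\fii-\psi\fii'$ vanishes at $z_0$ and is nondecreasing. Therefore $\lambda(z)\le\gamma/(z-z_0)$ for $z>z_0$. For large $z$ it follows that
\begin{equation}\label{poly}
\lambda(z)\approx\frac1z,\qquad \frac{\fii(z+y)}{\fii(z)}\le\Big(1+\frac{2y^+}z\Big)^\gamma,\qquad \Big|\frac{\fii(z+y)}{\fii(z)}-1\Big|\lesssim\Big|\frac yz\Big|+\Big|\frac yz\Big|^\gamma
\end{equation}
for all $y\in\R$. In particular, \eqref{mom} holds.

Let $z\in[k,k+1)$ be large and write
\[
\frac{\fii(z+y)}{\fii(z)}=1+\lambda(z)y+\tfrac12\theta^2(z)y^2+R(y).
\]
If $|y|>z/2$, then $|R(y)|\lesssim|y/z|^\gamma$. If $|y|\le z/2$, then \eqref{poly} gives
\[
|R(y)|=\Big|\int_0^y(y-t)\Big(\theta^2(z+t)\frac{\fii(z+t)}{\fii(z)}-\theta^2(z)\Big)\dd t\Big|\lesssim\frac{y^2D_k(y)}z+\Big|\frac yz\Big|^3 .
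\]
Since $\E\xi=0$ and $\frac12\sigma^2\theta^2(z)=G(z)$, we have
\[
\frac{T\fii(z)}{\fii(z)}-1=G(z)-q(z)+\E R(\xi)-\E\Big[\frac{\fii(z+\xi)}{\fii(z)}-1;\,S_z^c\Big].
\]
As in Step 1, $|G(x)-G(z)|\lesssim|\theta^2(x)-\theta^2(z)|$ for all $x\in\R$, so $|G(z)-q(z)|\lesssim a_k\lambda(z)$. By \eqref{poly}, the H\"older inequality and \eqref{qlam}, the absolute value of the last expectation is
\[
\lesssim z^{-1}q(z)^{1-1/\gamma}+z^{-\gamma}\lesssim z^{-3+2/\gamma}+z^{-\gamma}.
\]
Dividing by $\lambda(z)$, we arrive at
\[
e_k\lesssim a_k+k^{1-\min\{\gamma,3\}}+k^{-2+2/\gamma}+\E\big[\xi^2D_k(\xi);\,2|\xi|\le k+1\big].
\]
The powers of $k$ are summable because $\gamma>2$. By \eqref{tele} and \eqref{poly},
\[
\sum_{k\ge2|\xi|-1}D_k(\xi)\le(2|\xi|+2)\,\omega(|\xi|-1)\lesssim1 .
\]
Hence $\sum e_k<\infty$, which completes the proof.
\end{proof}

The location of the threshold requires no moment beyond the second.

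\begin{thm}\label{threshold}
The chain is transient if $\liminf_{z\to\infty}z^2G(z)>\sigma^2$. It is recurrent if $\limsup_{z\to\infty}z^2G(z)<\sigma^2$.
\end{thm}

\begin{proof}
For $0<\eps<1$ and $z>0$ we have
\[
G((1+\eps)z)\,\PP(\zeta\le\eps z)\le q(z)\le G((1-\eps)z)+e^{-\eps z}.
\]
Thus each hypothesis holds with $q$ in place of $G$. The function $V(z):=(z^+)^2$ satisfies $TV\le V+\sigma^2$ on $(0,\infty)$, and also
\[
TV(z)\le V(z)+\sigma^2-(1-\eps)^2z^2\big(q(z)-\PP(\xi<-\eps z)\big).
\]
As $z^2\PP(\xi<-\eps z)\to0$, the first assertion follows from Proposition \ref{tests}(i) when $\eps$ is small.

Now let $\ell:=\limsup z^2q(z)<\sigma^2$. Choose $\beta\in(1,2)$ with $\frac12\beta(\beta-1)\sigma^2>\ell$ and put $W(z):=(z^+)^\beta$. Fatou's lemma, applied to $z^2(W(1+\xi/z)-1-\beta\xi/z)\ge0$, gives
\[
\E W(z+\xi)-W(z)\ge\big(\tfrac12\beta(\beta-1)\sigma^2-o(1)\big)z^{\beta-2}.
\]
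Furthermore, $\E[|\xi|^\beta;S_z^c]\le\E[\xi^2;S_z^c]^{\beta/2}q(z)^{1-\beta/2}=o(z^{\beta-2})$. By the Minkowski inequality,
\[
\E[W(z+\xi);S_z^c]\le(\ell+o(1))z^{\beta-2}.
\]
Hence $TW\ge W$ near $+\infty$, and Proposition \ref{tests}(ii) applies.
\end{proof}

\begin{cor}\label{limit}
Let $\E|\log A|^{2+\eps}<\infty$ for some $\eps>0$, and let $z^2G(z)$ have a limit in $[0,\infty]$. Then the chain is recurrent if and only if $I(\sqrt{2G}/\sigma)=\infty$. In particular, if $c\in\R$ and
\[
G(z)=\frac{\sigma^2}{z^2}\Big(1+\frac c{\log z}\Big)
\]
for large $z$, then the chain is recurrent if and only if $c\le\frac32$.
\end{cor}

\begin{proof}
If the limit is at most $\sigma^2$, use Theorem \ref{main}(ii) with $\gamma=2+\eps$. Otherwise the chain is transient by Theorem \ref{threshold}, and the integral converges by comparison with $z^\gamma$ for some $\gamma>2$ (Remark \ref{comp}).

For the last assertion, note that $\psi(z):=z^2\log^\beta z$ satisfies
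\[
\frac{\psi''(z)}{\psi(z)}=\frac1{z^2}\Big(2+\frac{3\beta}{\log z}+\frac{\beta(\beta-1)}{\log^2z}\Big),
\]
and that $\int^\infty\dd z/\psi'(z)=\infty$ exactly when $\beta\le1$. Compare with $\beta=1$ if $c\le\frac32$, and with $\beta\in(1,2c/3)$ if $c>\frac32$.
\end{proof}

The use of the joint law in Theorem \ref{main}(i) cannot be avoided.

\begin{prop}\label{coupling}
There are two pairs $(A,B)$ with the same marginal laws, with $\log A$ uniform on $\{-1,1\}$, such that one chain is recurrent and the other is transient.
\end{prop}

\begin{proof}
We construct $z_k\uparrow\infty$ and $g_k\downarrow0$ with $g_1\le\frac14$. The law of $B$ is given by $G=g_1$ on $(-\infty,z_1)$ and $G=g_k$ on $[z_k,z_{k+1})$. The two couplings, labelled $\pm$, are those for which $\{B>0\}\subset\{\xi=\pm1\}$. On $[z_k,z_{k+1})$, their profiles in Theorem \ref{main}(i) are the positive roots $\theta_{k}^\pm$ of
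\[
\cosh s-1=g_ke^{\pm s}.
\]
These satisfy $\theta_k^-<\theta_k^+$ and $\theta_k^\pm\approx\sqrt{g_k}$, with absolute constants.

Start with $z_1=0$, $\fii_\pm(0)=1$ and $\fii_\pm'(0)=M$, where $M$ is large. Once $z_k$ is chosen, put $g_k:=\fii_-'(z_k)^{-2}$. As in Lemma \ref{ode}, $\fii_\pm'/\fii_\pm$ dominates the corresponding profile. Solving the equation on the $k$-th interval, we therefore get
\[
\cosh(\theta_k^\pm t)\le\frac{\fii_\pm'(z_k+t)}{\fii_\pm'(z_k)}\le e^{\theta_k^\pm t}.
\]
Hence we can choose $z_{k+1}\ge z_k+1/\theta_k^-$ so large that $\fii_+'(z_{k+1})\ge2^{k}\fii_-'(z_{k+1})$. Then $g_{k+1}\le g_k/\cosh^21$, and
\[
\int_{z_k}^{z_{k+1}}\frac{\dd z}{\fii_\pm'(z)}\approx\frac1{\sqrt{g_k}\,\fii_\pm'(z_k)}=\frac{\fii_-'(z_k)}{\fii_\pm'(z_k)}.
\]
The sum over $k$ diverges for the sign $-$ and converges for the sign $+$. Theorem \ref{main}(i) finishes the proof.
\end{proof}

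\section{The case of infinite variance}

When $\xi$ has a heavy right tail, a single small multiplier can bring the chain back from a large value, and the criterion takes a different form. No moment of $\xi$ is assumed in this section. For $z>0$ put
\[
J(z):=\PP(\xi>z),\qquad h(z):=\E\min\{1,\xi^2/z^2\}+\frac1z\big|\E[\xi;|\xi|\le z]\big|.
\]
The function $h$ comes from Pruitt \cite{Pr}. We suppose that, for some $b>0$,
\begin{equation}\label{heavyass}
h(z)\lesssim\PP(\xi>z,\ B\le b)\qquad\text{for large }z.
\end{equation}
For example, this holds if $A$ and $B$ are independent and $\xi$ is attracted, without centering, to a stable law of index less than $2$ whose L\'evy measure charges $(0,\infty)$.

\begin{thm}\label{heavy}
Assume \eqref{heavyass}. Then the chain is transient if and only if
\[
\E\,\frac1{G(\xi)}<\infty,
\]
where $1/0:=\infty$.
\end{thm}

\begin{proof}
By \eqref{heavyass}, the functions $h(z)$, $J(z)$ and $\PP(\xi>z,\,B\le b)$ are all comparable to $\E\min\{1,\xi^2/z^2\}$ for large $z$. In particular, for large $z$,
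\begin{equation}\label{doub}
J(z)\gtrsim z^{-2},\qquad \PP(\xi>4z,\ B\le b)\gtrsim J(z).
\end{equation}

\emph{Sufficiency.} Let $\E[1/G(\xi)]<\infty$. Then $G>0$ everywhere and
\begin{equation}\label{small}
J(z)/G(z)\le\E[1/G(\xi);\,\xi>z]\to0 .
\end{equation}
Fix a smooth nondecreasing function $w$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
\[
c_j:=\frac1{G(2^{j+1})}-\frac1{G(2^j)},\qquad f(z):=\frac1{G(1)}+\sum_{j\ge0}c_j\,w(2^{-j}z).
\]
The sum is locally finite, and $f(z/2)\ge1/G(z)$ for $z\ge1$. By \eqref{doub} and telescoping,
\[
\sum_{j\ge0} c_jh(2^j)\lesssim\sum_{j\ge0} c_jJ(2^{j+1})\le\E[1/G(\xi)]<\infty.
\]
The difference $\E w(2^{-j}(z+\xi))-w(2^{-j}z)$ is nonpositive if $2^j\le z$. It is always $\lesssim h(2^j)$, by Taylor's formula on $\{|\xi|\le2^j\}$. Therefore $\E f(z+\xi)\le f(z)+o(1)$ as $z\to\infty$.

On the other hand, $q(z)\ge\PP(\zeta\le0)G(z)=(1-e^{-1})G(z)$ and $\PP(\xi<-z/2)\lesssim J(z)$. By \eqref{small},
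\[
\E[f(z+\xi);S_z^c]\ge f(z/2)\big(q(z)-\PP(\xi<-z/2)\big)\ge\tfrac12
\]
for large $z$. Thus $Tf\le f-\frac14$ near $+\infty$, and the chain is transient by Proposition \ref{tests}(i).

\emph{Necessity.} Let the chain be transient, so that $L$ is finite. Let $(\xi_j,\eta_j,\zeta_j)$ be independent copies of $(\xi,\eta,\zeta)$. We use the estimate
\[
\PP\Big(\max_{j\le n}|\xi_1+\dots+\xi_j|>z/2\Big)\lesssim nh(z)
\]
from \cite{Pr}. It is trivial if $nh(z)>\frac14$. Otherwise it follows by truncating the steps at $z$ and applying Kolmogorov's inequality, since the truncated means add up to at most $z/4$ in absolute value. Consequently,
\[
T^n1(z)=\PP\big(\eta_j-\zeta_j\le z+\xi_1+\dots+\xi_{j-1}\text{ for all }j\le n\big)\ge1-Cnh(z)-nq(z/2).
\]
Put $\Psi:=1/(G+J)$, a finite nondecreasing function. Since $q(z/2)\le G(z/4)+e^{-z/4}$, summation over $n$ and \eqref{doub} give $L(z)\gtrsim\Psi(z/4)$ for large $z$. Moreover,
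\[
\infty>L(0)\ge TL(0)\ge\PP(\zeta\ge\log b)\,\E[L(\xi);B\le b].
\]
Hence $\E[\Psi(\xi/4);B\le b]<\infty$. The tail comparison in \eqref{doub} now yields $\E\Psi(\xi)<\infty$. It follows that
\[
\frac{J(z)}{G(z)+J(z)}\le\E[\Psi(\xi);\,\xi>z]\to0 .
\]
Thus $G\ge J>0$ near $+\infty$. Therefore $1/G\lesssim\Psi$ on $\R$, and $\E[1/G(\xi)]<\infty$.
\end{proof}

\begin{rem}
Let $\log A$ be symmetric $\alpha$-stable with $0<\alpha<2$, let $B$ be independent of $A$, and let $G(z)\approx z^{-\alpha}\log^cz$ for large $z$. By Theorem \ref{heavy}, the chain is recurrent if and only if $c\le1$. So recurrence is possible even when the tail of $\log B$ is heavier than both tails of $\log A$ by an unbounded factor.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABI} \textsc{G.~Alsmeyer, D.~Buraczewski and A.~Iksanov}, \textit{Null recurrence and transience of random difference equations in the contractive case}, J. Appl. Probab. \textbf{54} (2017), 1089--1110.

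\bibitem{AI} \textsc{G.~Alsmeyer and A.~Iksanov}, \textit{Recurrence and transience of random difference equations in the critical case}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 606--620.

\bibitem{BBE} \textsc{M.~Babillot, P.~Bougerol and L.~Elie}, \textit{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem{Br} \textsc{S.~Brofferio}, \textit{How a centred random walk on the affine group goes to infinity}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 371--384.

\bibitem{BDM} \textsc{D.~Buraczewski, E.~Damek and T.~Mikosch}, Stochastic Models with Power-Law Tails: The Equation $X=AX+B$, Springer, 2016.

\bibitem{DKW} \textsc{D.~Denisov, D.~Korshunov and V.~Wachtel}, \textit{Markov chains on $\mathbb Z^+$: analysis of stationary measure via harmonic functions approach}, Queueing Syst. \textbf{91} (2019), 265--295.

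\bibitem{GM} \textsc{C.\,M.~Goldie and R.\,A.~Maller}, \textit{Stability of perpetuities}, Ann. Probab. \textbf{28} (2000), 1195--1218.

\bibitem{Ke} \textsc{H.\,G.~Kellerer}, \textit{Ergodic behaviour of affine recursions I--III}, preprints, Universit\"at M\"unchen, 1992.

\bibitem{La} \textsc{J.~Lamperti}, \textit{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{MPW} \textsc{M.~Menshikov, S.~Popov and A.~Wade}, Non-homogeneous Random Walks, Cambridge University Press, 2017.

\bibitem{Pr} \textsc{W.\,E.~Pruitt}, \textit{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem{Z} \textsc{M.\,P.\,W.~Zerner}, \textit{Recurrence and transience of contractive autoregressive processes and related Markov chains}, Electron. J. Probab. \textbf{23} (2018), paper no.~27.

\end{thebibliography}
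\end{document}
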